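\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate{label=(\roman{enumi})}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tO}{\tilde{O}}

\begin{document}
\title{Moment-optimal finitary isomorphism by means of stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gabor proved that aperiodic finite-state Markov shifts of equal entropy admit a finitary isomorphism whose coding radii, in both directions, have tails $O(n^{-1/2}\log^{O(1)}n)$. We give a short, self-contained proof. Up to block codes, the isomorphism is a composition of four codes, each of which pushes its input onto a stack and pops its output from the same stack. The tail bound comes from counting the times at which the stack is near its lowest height so far. No hierarchy of markers, systems of fillers or marriage lemma are needed.
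\end{abstract}

Let $\phi$ be a shift-commuting map defined on a stationary process $X$. Its \emph{coding radius} $R_\phi$ is the least $r$ for which the word $X_{[-r,r]}$ determines $\phi(X)_0$, up to a null set. A \emph{finitary isomorphism} is an invertible measure-preserving map of this kind with $R_\phi$ and $R_{\phi^{-1}}$ almost surely finite.

Me\v{s}alkin \cite{Mes} found finitary isomorphisms between some special i.i.d.\ processes. After Ornstein's isomorphism theorem \cite{Orn}, Keane and Smorodinsky constructed them for all finite-alphabet i.i.d.\ processes of equal entropy \cite{KS1}, and then for aperiodic Markov shifts \cite{KS2}. The radii of such codes cannot be small. Parry \cite{Par}, Krieger \cite{Kri} and Schmidt \cite{Sch} found obstructions to a finite mean. Harvey and Peres \cite{HP} showed that a finite moment of order $\frac12$ already forces two i.i.d.\ processes of equal entropy to have the same informational variance. Gabor \cite{Gab} proved that every lower moment can be attained.

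\begin{thm}[Gabor]\label{thm:main}
Let $X$ and $Y$ be irreducible aperiodic Markov shifts with finite alphabets and equal entropy. There is a finitary isomorphism $\phi$ from $X$ to $Y$ such that
\begin{equation}\label{eq:main}
\Prob[R_\phi>n]=O(n^{-\frac12}\log^{O(1)}n),\qquad
\Prob[R_{\phi^{-1}}>n]=O(n^{-\frac12}\log^{O(1)}n).
\end{equation}
In particular, both radii have finite moments of every order $\theta\in(0,\frac12)$.
\end{thm}

The proof in \cite{Gab}, the only earlier one known to us, makes the Keane--Smorodinsky method quantitative. It builds a hierarchy of markers with controlled gaps, matches classes of fillers by the marriage lemma, and links the two processes through intermediate ones taken from \cite{KS2}. These carry two nested systems of fillers, so that the tail bound survives composition. Two recent related works do not bound the coding radius. Spinka \cite{Spi} gives a short proof of finitary isomorphism for countable-state chains, with the Keane--Smorodinsky method as an input. Nicoara and Popa \cite{NP} construct measurable isomorphisms of Bernoulli shifts by extracting and matching fair bits.

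Here we prove Theorem \ref{thm:main} by a different construction, which assumes no isomorphism theorem. Beyond elementary facts on Markov chains and martingales, we quote only the classical estimate for the probability that a centered random walk stays nonnegative.

\subsubsection*{Proof outline of Theorem \ref{thm:main}}

Suppose first that both processes are i.i.d.\ with probabilities that are powers of $\frac12$, so that their symbols are the words of two complete prefix codes. Keep a stack of fair bits. At each time, push the input word and pop an output word. The stack remains fair, and the step can be undone. An observer who sees the input from time $0$ onward misses an output only when the height of the stack reaches a new minimum. The entropies are equal, so this happens $O(\sqrt n)$ times up to time $n$, which gives a tail of order $n^{-1/2}$. This is one way to view Me\v{s}alkin's code.

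For general probabilities the stack is a uniform point of $[0,1)$. Pushing contracts it affinely into a subinterval, and popping expands a subinterval. The observer now knows an interval that contains the point. The new difficulty is that this interval may straddle two outputs even when it is short. Up to time $n$, however, this is unlikely to happen while the observer holds $L=3\log n$ bits. We therefore arrange for rare steps, of probability about $L^{-3}$, that push or pop $L$ bits at once. The large pops show that the height spends little time near its running minimum. The large pushes show that at almost all other times the observer holds $L$ bits.

Such steps require infinite alphabets. We produce these from the given shifts by the bit stack of the first paragraph, and we join the two resulting processes through a single i.i.d.\ process. A general lemma then shows that composing these codes costs only logarithmic factors.

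The interval stack is a continuous form of a device from data compression: see Duda's asymmetric numeral systems \cite{Dud}, their use in bits-back coding \cite{TBB}, and the related interval algorithm \cite{HH}. The use of an intermediate process goes back to \cite{KS1}. We synchronize a Markov chain as in coupling from the past \cite{PW}, and the non-overlapping words of Lemma \ref{lem:bundle} are of a standard kind \cite{Gil}. What we add is the use of the rare steps to control the interval stack, and the composition lemma.

\subsubsection*{Organization of the paper}

Section \ref{sec:comp} proves the composition lemma. Sections \ref{sec:bits} and \ref{sec:interval} treat the bit stack and the interval stack. Section \ref{sec:general} deduces the theorem.

\section{Composition of codes}\label{sec:comp}

\subsection{Definitions and a lemma}

Logarithms are to base $2$, and $\tO(f(n))$ means $O(f(n)\log^{O(1)}n)$. Intervals of times consist of integers. The positive constants $c,C$ may change from line to line. They depend on the processes but not on times, or on the parameters $n,L,M$ below.

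\begin{defn}
Consider a directed graph with finitely many vertices and countably many edges, in which for some $k$ any two vertices are joined by a path of length exactly $k$. Give the edges weights $p(e)>0$ that sum to $1$ over the edges leaving each vertex, with $\sum_e p(e)\log^2p(e)<\infty$. The stationary sequence $X=(X_t)$ of edges traversed by the resulting random walk is called a \emph{chain}.
\end{defn}

We write $V_t$ for the vertex between $X_t$ and $X_{t+1}$, and $\pi$ for its law. The entropy of $X$ is $-\E\log p(X_0)$. A chain with one vertex is an i.i.d.\ process. The time reversal of a process is $X^*_t=X_{1-t}$, and the reversal of a chain is a chain. We use two standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Given the past up to a stopping time $s$, the law of $(X_{s+j})_{j\ge1}$ is at most $C$ times the stationary law. For a large fixed $k$, the law of $(X_{s+k+j})_{j\ge1}$ lies between $c$ and $C$ times the stationary law.
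\item\label{F2} If $g(X_0)$ has mean zero and finite variance, then
\[
\E\max_{t\le n}\Big|\sum_{j=1}^t g(X_j)\Big|\le C\sqrt n .
\]
\end{enumerate}
The first holds because the future depends on the past only through a vertex. For the second, solve Poisson's equation on the vertices to find $v$ such that $g(X_j)+v(V_j)-v(V_{j-1})$ are martingale differences, and apply Doob's inequality.

Let $(X,Y)$ be jointly stationary, with countable alphabets. For a finite interval $I$, we say that $X_I$ \emph{determines} $Y_t$ if the conditional law of $Y_t$ given the observed word $X_I$ is a point mass. This event depends only on $X_I$. Up to null sets it is increasing in $I$, and determination is transitive.

\begin{defn}\label{def:runs}
The pair $(X,Y)$ has \emph{long runs} if there is a constant $k$ such that, for every large $n$, some stopping time $1\le\tau\le n$ of $X_1,X_2,\dots$ satisfies:
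\begin{enumerate}
\item $X_{(0,t]}$ determines $Y_t$ whenever $k<t<\tau$;
\item $\Prob[\tau>m]\le Cm^{-1/2}$ for all $m\ge1$, and $\E\tau\ge\sqrt n/\log^{O(1)}n$.
\end{enumerate}
For chains $X,Y$ we write $X\leadsto Y$ if they have a stationary coupling in which both $(X,Y)$ and $(Y^*,X^*)$ have long runs.
\end{defn}

Note that $X\leadsto Y$ is equivalent to $Y^*\leadsto X^*$.

\begin{lem}[Composition lemma]\label{lem:comp}
If $X^0\leadsto X^1\leadsto\dots\leadsto X^m$ are chains, then there is a finitary isomorphism from $X^0$ to $X^m$ that satisfies \eqref{eq:main}.
\end{lem}

\subsection{Proof of Lemma \ref{lem:comp}}

For a jointly stationary pair $(Y,W)$, put
\[
F(s,t)=\#\{j\in(s,t]:\ Y_{(s,j]}\text{ does not determine }W_j\}.
\]
This is a function of $Y_{(s,t]}$. It grows with $t$ by steps of $0$ or $1$, and $F(s,u)\le F(s,t)+F(t,u)$. Call the pair \emph{good} if $\E F(0,n)=\tO(\sqrt n)$. In that case stationarity gives
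\begin{equation}\label{eq:good}
\Prob[Y_{(-n,0]}\text{ does not determine }W_0]\le \tfrac1n\E F(0,n)=\tO(n^{-1/2}).
\end{equation}
Hence $W=\psi(Y)$ for a finitary map $\psi$ with $\Prob[R_\psi>n]=\tO(n^{-1/2})$.

\begin{prop}\label{prop:uniform}
Let $Y$ be a chain and let $(Y,W)$ be good. There is $\lambda=\log^{O(1)}n$ such that, with probability at least $1-1/n$,
\[
F(s,t)\le\lambda\sqrt{t-s}\qquad\text{for all }0\le s<t\le n.
\]
\end{prop}

\begin{proof}
Fix $m\le n$. By \ref{F1} and Markov's inequality, there is an integer $1\le b\le\sqrt m\log^{O(1)}n$ such that $F(s,s+m)\ge b$ has probability at most $\frac12$, given the past up to any stopping time $s$. Let $s_0=0$, and let $s_{i+1}$ be the first $t$ with $F(s_i,t)=b$. Then $\Prob[s_j\le m]\le2^{-j}$. If $s_j>m$, subadditivity gives $F(0,m)\le jb$. Take $j=\lceil3\log n\rceil$ and a union bound over the at most $n^2$ intervals.
\end{proof}

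\begin{prop}\label{prop:comp}
Let $X,Y$ be chains. If $(X,Y)$ has long runs and $(Y,\psi(Y))$ is good, then $(X,\psi(Y))$ is good.
\end{prop}

\begin{proof}
Take $k$ large enough for both \ref{F1} and Definition \ref{def:runs}, and let $\tau$ be the stopping time given for $n$. Then
\[
\E\sqrt\tau=\sum_{m<n}(\sqrt{m+1}-\sqrt m)\,\Prob[\tau>m]\le C\log n=\tO(n^{-1/2})\,\E\tau .
\]
Cut time into cycles $(s_i,s_{i+1}]$, where $s_0=0$, $s_{i+1}=s_i+k+\tau_i$, and $\tau_i$ is $\tau$ evaluated on the input after time $s_i+k$. By \ref{F1}, the conditional mean of $\sqrt{\tau_i}$ given $X_{\le s_i}$ is at most $\tO(n^{-1/2})$ times that of $\tau_i$. Since $\sum_{i:s_i<n}\tau_i\le2n$, it follows that
\begin{equation}\label{eq:cycles}
\E\sum_{i:\,s_i<n}\sqrt{\tau_i}=\tO(\sqrt n).
\end{equation}

Apart from at most $2k+1$ times, the $i$th cycle is an interval of length less than $\tau_i$ on which each $Y_j$ is determined by $X_{(0,j]}$. On the event of Proposition \ref{prop:uniform}, the cycle therefore contains at most $2k+1+\lambda\sqrt{\tau_i}$ times $j\le n$ at which $X_{(0,j]}$ does not determine $\psi(Y)_j$. Sum over the cycles and use \eqref{eq:cycles}. The complementary event adds at most $1$ to the expectation.
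\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Apply Proposition \ref{prop:comp} with $\psi$ the identity, in both directions of time. It shows that in the $i$th coupling each of $X^{i-1},X^i$ is a function of the other. So $X^i=\phi_i(X^{i-1})$ for an isomorphism $\phi_i$. Let $\phi=\phi_m\circ\dots\circ\phi_1$. By the same proposition and downward induction on $i$, each pair $(X^i,X^m)$ is good. For $i=0$, \eqref{eq:good} gives the bound on $R_\phi$. The same argument for $(X^m)^*\leadsto\dots\leadsto(X^0)^*$ gives the bound on $R_{\phi^{-1}}$.
\end{proof}

\section{A stack of bits}\label{sec:bits}

\subsection{Finding fair bits in a Markov shift}

A \emph{bundle} in a chain is a set of $16$ edges with the same source, the same target and the same weight. Each passage through it carries four fair bits. A \emph{block isomorphism} is an isomorphism with both coding radii bounded.

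\begin{lem}\label{lem:bundle}
Every irreducible aperiodic finite-alphabet Markov shift $X$ of positive entropy is block isomorphic to a chain with finitely many edges that has a bundle.
\end{lem}

\begin{proof}
We may assume that $X$ has memory one. Fix a state $a$, and cut $X$ into \emph{loops} just before each visit to $a$. The entropy is positive, so there are two different loops $u,v$. Call the $16$ words
\[
uuuv\,z_1z_2z_3z_4\,v,\qquad z_i\in\{uv,vu\},
\]
\emph{special}. They consist of the same loops in different orders, so they have a common length $N$ and a common probability. We count only their occurrences as strings of complete loops, that is, those followed by $a$. Two occurrences cannot overlap, because a special word ends with $v$ and contains $uuu$ only at its start.

Obtain $X'$ by overwriting each occurrence with new symbols $*_1\cdots*_N$. Exchanging one special word for another at an occurrence preserves the measure and leaves $X'$ unchanged. So, given $X'$, the erased words are independent and uniform.

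The process $X'$ is Markov with memory $N$. Indeed, condition on $X'_{\le0}$. If $X'_0$ is a star, then $X$ starts afresh from $a$ after the current occurrence. Otherwise, let $(-m,0]$ be the longest star-free end of $(-N,0]$. Beyond an event depending on $X_{\le0}$, the conditioning says only that no occurrence starts in $(-m,0]$, and this is a condition on $X'_{(-m,0]}$ and $X_{>0}$. In both cases the law of $X'_{>0}$ depends only on $X'_{(-N,0]}$.

As a factor of $X$, the process $X'$ is mixing. Its $N$-blocks and $(N+1)$-blocks are thus the vertices and edges of a chain. Split each edge entering the vertex $*_1\cdots*_N$ into $16$ edges of equal weight, and use them to record the erased word.
\end{proof}

\subsection{Heavy chains}

For $r\ge0$ put
\[
\ell_r=\begin{cases}3\cdot2^{r/3}&\text{if $3$ divides $r$,}\\ 0&\text{otherwise.}\end{cases}
\]
Let $\mathcal W$ be the set of binary words $1^r0z$ with $r\ge0$ and $z\in\{0,1\}^{\ell_r}$. A sequence of fair bits almost surely begins with exactly one word $w\in\mathcal W$. This word has law $2^{-|w|}$, and the remaining bits are fair and independent of it. Moreover,
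\begin{equation}\label{eq:mean}
\E|w|=\sum_{r\ge0}2^{-r-1}(r+1+\ell_r)=2+\frac32\sum_{j\ge0}4^{-j}=4,\qquad \E|w|^2<\infty .
\end{equation}

\begin{defn}
Let $Y$ be a chain with finitely many edges and a bundle of total weight $\alpha$. The \emph{heavy chain} $\tilde Y$ is obtained by replacing the bundle with parallel \emph{heavy edges} of weights $\alpha2^{-|w|}$, one for each $w\in\mathcal W$. The edges whose words begin with $1^r0$ form \emph{class $r$}.
\end{defn}

Thus class $r$ consists of $2^{\ell_r}$ edges of equal weight, with total weight $\alpha2^{-r-1}$. By \eqref{eq:mean}, $\tilde Y$ is a chain and has the same entropy as $Y$.

\begin{lem}\label{lem:bits}
$\tilde Y\leadsto Y$.
\end{lem}

\begin{proof}
Let $\beta$ be an infinite sequence of fair bits, the stack, and let $w$ be independent of it with law $2^{-|w|}$. Then $w\beta$ is again a fair sequence. Write it as $b\beta'$ with $b\in\{0,1\}^4$, so that $b$ and $\beta'$ are independent and uniform. Iterating, we obtain a stationary sequence $(w_i,b_i,\beta_i)_{i\in\mathbb Z}$ with
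\[
w_i\beta_{i-1}=b_i\beta_i ,
\]
in which $(w_i)$ is i.i.d.\ and $(b_i)$ is i.i.d.\ uniform. Independently, run the chain in which the bundle is merged into one edge. Number its passages through that edge in order, the first after time $0$ being number $1$. Labeling the $i$th passage by $w_i$ gives $\tilde Y$, and labeling it by $b_i$ gives $Y$. This is a stationary coupling.

Let $\rho$ be the first $i\ge1$ with $\sum_{j=1}^i(|w_j|-4)<0$. For $i<\rho$ no bit of $\beta_0$ has been popped, so $w_1,\dots,w_i$ determine $b_i$. Let $\tau$ be the minimum of $n$ and the time of passage number $\rho$. It satisfies part (i) of Definition \ref{def:runs}.

A random walk with i.i.d.\ steps of mean zero and finite positive variance stays nonnegative for $m$ steps with probability asymptotic to $cm^{-1/2}$ \cite[XII.7 and XVIII.5]{Fel}. So $\Prob[\rho>m]\sim cm^{-1/2}$. The number $N_m$ of passages in $(0,m]$ is independent of $\rho$. It is at most $m$, and $\Prob[N_m<cm]\le Cm^{-1/2}$ by \ref{F2}. Hence, for $1\le m<n$,
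\[
cm^{-1/2}\le\Prob[\tau>m]=\Prob[\rho>N_m]\le Cm^{-1/2},
\]
which gives part (ii).

In reversed time we push $b_i$ and pop $w_i$, and the steps of the walk are $4-|w_i|$. The walk first becomes negative when the known part of the stack fails to begin with a word of $\mathcal W$. This is a stopping time for the $b_i$, and the same argument applies.
\end{proof}

\section{A stack in the unit interval}\label{sec:interval}

\begin{lem}\label{lem:interval}
Let $Y$ be a heavy chain whose heavy edges have total weight $\alpha$. Let $Z$ be an i.i.d.\ chain of the same entropy, with marginal law $q$. Suppose that the alphabet of $Z$ contains, for all large $r$, disjoint \emph{classes} such that class $r$ consists of $2^{\ell_{r+1}}$ equally likely letters of total mass $\alpha2^{-r-1}$. Suppose also that infinitely many letters lie outside these classes. Then $Z\leadsto Y$.
\end{lem}

Class $r$ of the letters and class $r$ of the edges have the same mass, and at least one of them is a singleton. Matching them will produce the large pushes and pops.

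\subsection{Construction of the coupling}

Let $o$ be the source of the heavy edges. Let $E_0$ be the finite set that consists of the non-heavy edges and the single edge of class $1$. Fix $k\ge2$ such that any two vertices are joined by a path of exactly $k-1$ edges of $E_0$. A \emph{rule} is a map that assigns to each vertex an edge of $E_0$ leaving it.

Choose a cofinite set of letters, called \emph{light}, of total mass at most $\min_{e\in E_0}p(e)$. Choose $r_0\ge2$ so that all classes $r\ge r_0$ exist and consist of light letters. Call the other light letters \emph{free}. There are infinitely many of them, so we can assign a rule $g_z$ to each light letter $z$ in such a way that every rule belongs to some free letter.

For each vertex $a$, couple $q$ with the law $p$ of the edge leaving $a$ as follows.
\begin{enumerate}[label=(\alph*)]
\item If $a=o$, match class $r$ of the letters with class $r$ of the edges, for every $r\ge r_0$.
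\item Send the whole mass of every light letter $z$ not used in (a) to the edge $g_z(a)$. There is room for this, by the choice of the light letters.
\item What is left of the two laws is finitely supported. Couple it in any way.
\end{enumerate}
Write $\gamma(z,e)$ for the mass of the pair $(z,e)$ in the coupling at the source of $e$. Only pairs of positive mass are considered.

For each vertex $b$ there is a \emph{steering word} of $k-1$ free letters whose rules lead from every vertex to $b$. To get it, let the $i$th rule choose the first edge of a path of length $k-i$ to $b$, wherever such a path exists.

For each vertex $a$ and letter $z$, partition $[0,1)$ into half-open intervals $I(z,e)$, indexed by the edges $e$ leaving $a$. For each edge $e$, partition $[0,1)$ into half-open intervals $I'(z,e)$, indexed by the letters $z$. Their lengths are
\[
|I(z,e)|=\frac{\gamma(z,e)}{q(z)},\qquad |I'(z,e)|=\frac{\gamma(z,e)}{p(e)}.
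\]
For the pairs in (a) and (b), one of these lengths is $1$. There are only finitely many other pairs, so for some $\delta\in(0,1)$ every pair satisfies
\begin{equation}\label{eq:delta}
\max(|I|,|I'|)=1\qquad\text{or}\qquad\min(|I|,|I'|)\ge\delta .
\end{equation}

The code is a machine whose state is a vertex $a$ and a point $u\in[0,1)$. On reading $z$, it outputs the edge $e$ leaving $a$ for which $u\in I(z,e)$. It then moves to the target of $e$, and replaces $u$ by its image $u'$ under the increasing affine bijection $I(z,e)\to I'(z,e)$.

Suppose that $u$ is uniform and $z\sim q$ is independent of it. Then $(z,e)$ has law $\gamma$, and given this pair $u'$ is uniform on $I'(z,e)$. Therefore $e$ has law $p$, and $u'$ is uniform and independent of $e$. So the product of $\pi$ and Lebesgue measure is a stationary law for the state. Driving the machine by $Z$ gives a stationary process $(Z_t,Y_t,U_t)_{t\in\mathbb Z}$, with state $(V_t,U_t)$ at time $t$. By induction on the same computation, $Y$ is the given chain and $U_t$ is independent of $Y_{\le t}$.

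Put
\[
\mathcal F_t=\sigma(Z_j,Y_j,U_j:j\le t),\qquad \mathcal G_t=\sigma(V_t,U_t,Z_{>t}).
\]
The field $\mathcal G_t$ contains everything that happens after time $t$. The sequence $Z_{>t}$ is independent of $\mathcal F_t$. Hence $(U_t,Z_{>t})$ is independent of $Y_{\le t}$, and the law of $Y_{\le t}$ given $\mathcal G_t$ is its law given $V_t$.

Write $I_t=I(Z_t,Y_t)$ and $I'_t=I'(Z_t,Y_t)$. The relative position $\Theta_t$ of $U_{t-1}$ in $I_t$ is also that of $U_t$ in $I_t'$, and it is uniform. Define the \emph{height} by $H_0=0$ and
\[
H_t-H_{t-1}=\log\frac{|I_t|}{|I'_t|}=\log p(Y_t)-\log q(Z_t).
\]
The entropies are equal, so \ref{F2}, applied to $Y$ and to $Z$ separately, gives
\begin{equation}\label{eq:range}
\E\max_{|t|\le n}|H_t|\le C\sqrt n .
\end{equation}

\subsection{Properties of the height}

\begin{prop}\label{prop:drop}
For every $t$ and every $L\ge1$,
\begin{align}
\Prob\Big[H_{t+k}\le\min_{t\le j<t+k}H_j-L\ \Big|\ \mathcal F_t\Big]&\ge cL^{-3},\label{eq:fwd}\\
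\Prob\Big[H_{t-k}\le\min_{t-k<j\le t}H_j-L\ \Big|\ \mathcal G_t\Big]&\ge cL^{-3}.\label{eq:bwd}
\end{align}
\end{prop}

We call these events a \emph{forward drop} and a \emph{backward drop} of depth $L$ at $t$.

\begin{proof}
Let $C_0$ bound $-\log q$ on the letters of the steering word for $o$, and $-\log p$ on $E_0$. Let $r>r_0$ be the least multiple of $3$ with $\ell_r\ge L+kC_0$. Then $2^{-r}=(3/\ell_r)^3\ge cL^{-3}$.

Given $\mathcal F_t$, with probability at least $c2^{-r}$ the next $k$ letters are the steering word for $o$ followed by the single letter of class $r$. Each steering step raises the height by at most $C_0$. The last step outputs an edge of class $r$, and so lowers the height by $\ell_r$. This proves \eqref{eq:fwd}.

Given $\mathcal G_t$, with probability at least $c2^{-r}$ the edge $Y_{t-k+1}$ is the single edge of class $r-1$, and it is followed by a path of $k-1$ edges of $E_0$ to $V_t$. Going backward along that path, each step raises the height by at most $C_0$. The letter $Z_{t-k+1}$ must be of class $r-1$, so $H_{t-k}=H_{t-k+1}-\ell_r$. This proves \eqref{eq:bwd}.
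\end{proof}

Reversing time exchanges $Z$ with $Y$, $I$ with $I'$, $\mathcal F$ with $\mathcal G$, and $H_t$ with $H_{-t}$. The facts \eqref{eq:delta}--\eqref{eq:bwd} are symmetric under this exchange. In both directions $\Theta_t$ is uniform, and the conditional law of the coming input depends only on the current vertex. The next three propositions use nothing else, so each holds in both directions of time. We state them in the forward direction.

For $t\ge0$ let $D_t=H_t-\min_{0\le j\le t}H_j$.

\begin{prop}\label{prop:low}
For every $M\ge0$,
\[
\sum_{t=0}^n\Prob[D_t\le M]\le C(M+1)^3\sqrt n .
\]
\end{prop}

\begin{proof}
If $D_t\le M$ and there is a forward drop of depth $M+1$ at $t$, then the running minimum of $H$ decreases by at least $1$ at step $t+k$. The number of such $t\in[0,n]$ is therefore at most $-\min_{0\le j\le n+k}H_j$. Take expectations, and use \eqref{eq:fwd} and \eqref{eq:range}.
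\end{proof}

Now fix a large $n$ and put $L=3\log n$. Say that a time $s\in[0,t)$ \emph{protects} $t$ if
\[
H_j\ge H_s+L\qquad\text{for all }j\in(s,t].
\]

\begin{prop}\label{prop:protect}
The expected number of unprotected times in $[1,n]$ is $\tO(\sqrt n)$.
\end{prop}

\begin{proof}
Fix $t\in[1,n]$ and scan backward from it. Call $s\le t$ a \emph{record} if $H_s=\min_{s\le j\le t}H_j$. Let $s_0=t$, and let $s_{i+1}$ be the largest record not exceeding $s_i-k$, or $-\infty$ if there is none. These are stopping times for the backward filtration $\mathcal G$. Take $m=\lceil CL^4\rceil$, with $C$ large.

Suppose that $t$ is unprotected and $s_m\ge0$. A backward drop of depth $L$ at $s_i$, for some $i<m$, would make $s_i-k$ protect $t$. So none of these $m$ drops occurs. Whether the drop at $s_i$ occurs is known by the time the scan reaches $s_{i+1}$. By \eqref{eq:bwd}, this case has probability at most $(1-cL^{-3})^m\le1/n$.

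Suppose that $t$ is unprotected and $s_m<0$. Every record in $[0,t]$ lies in one of the intervals $(s_i-k,s_i]$ with $i<m$, so there are at most $km$ of them. As $s$ decreases from $t$ to $0$, the quantity $\min_{s\le j\le t}H_j$ decreases by $D_t$ in total. It changes only at records, and each time by less than $L$, since otherwise $s$ would protect $t$. Hence $D_t\le kmL$.

We have shown that $\Prob[t\text{ is unprotected}]\le 1/n+\Prob[D_t\le kmL]$. Since $kmL=O(\log^5n)$, Proposition \ref{prop:low} completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:interval}}

A \emph{decoder} started at time $s$ is told $V_s$ and then reads the input. It keeps track of the current vertex and of an interval $J_t\ni U_t$, beginning with $J_s=[0,1)$. At time $t$, it checks whether $J_{t-1}\subset I(Z_t,e)$ for some edge $e$ leaving $V_{t-1}$. If so, then $Y_t=e$, and the decoder takes $J_t$ to be the affine image of $J_{t-1}$ in $I'(Z_t,e)$. Otherwise it \emph{stops} at time $t$. Until it stops,
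\begin{equation}\label{eq:J}
|J_t|=2^{H_s-H_t}.
\end{equation}
The backward decoder reads $Y_s,Y_{s-1},\dots$ and recovers $Z_s,Z_{s-1},\dots$ in the same way, with $I$ and $I'$ exchanged. Let $T$ be the time at which the decoder started at $0$ stops.

\begin{prop}\label{prop:life}
$\Prob[T>n]\le Cn^{-1/2}$ and $\E[T\wedge n]\ge\sqrt n/\log^{O(1)}n$.
\end{prop}

\begin{proof}
If $T>t$, then \eqref{eq:J} gives $H_0=\min_{0\le j\le t}H_j$. By stationarity, this event has the same probability as $\{D_t=0\}$ for the reversed walk. Proposition \ref{prop:low}, in reversed time and with $M=0$, gives
\[
n\Prob[T>n]\le\sum_{t=0}^n\Prob[T>t]\le C\sqrt n .
\]

For the lower bound, start a decoder at $0$, and start a new one whenever the current one stops. With probability at least $1-2/n$,
\begin{equation}\label{eq:theta}
n^{-2}\le\Theta_j\le1-n^{-2}\qquad\text{for all }j\in[1,n].
\end{equation}
We claim that on this event no decoder stops at a protected time $t\le n$.

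Let $s$ protect $t$. We show by induction that there is no stop at any $j\in(s,t]$. For $j=s+1$ we have $|I'_j|\le2^{-L}=n^{-3}<\delta$. By \eqref{eq:delta}, $I_j=[0,1)$, so there is no stop. For $j>s+1$, the induction hypothesis and $|J_s|\le1$ give
\[
\frac{|J_{j-1}|}{|I_j|}\le\frac{2^{H_s-H_{j-1}}}{|I_j|}=\frac{2^{H_s-H_j}}{|I'_j|}.
\]
Both numerators on the right are at most $n^{-3}$, and by \eqref{eq:delta} one of the two denominators is at least $\delta$. So $|J_{j-1}|<n^{-2}|I_j|$ for large $n$. The interval $J_{j-1}$ contains $U_{j-1}$, which by \eqref{eq:theta} lies at distance at least $n^{-2}|I_j|$ from both ends of $I_j$. Thus $J_{j-1}\subset I_j$, and the claim follows.

Let $K$ be the number of decoders started in $[0,n)$. By the claim and Proposition \ref{prop:protect}, $\E K=\tO(\sqrt n)$. Their lifetimes, each truncated at $n$, add up to at least $n$. Given the past at its start, a decoder's lifetime has the law of $T$ conditioned on a value of $V_0$. Its truncated mean is therefore at most $\E[T\wedge n]/\min\pi$. Hence $n\le C\,\E K\,\E[T\wedge n]$.
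\end{proof}

The backward decoder reads its starting vertex from its own input $Y$. So in reversed time $\tau=T\wedge n$ is a stopping time of the input, and Proposition \ref{prop:life} shows that $(Y^*,Z^*)$ has long runs.

In the forward direction we supply the starting vertex by steering. Let $T_b$ be the lifetime of a decoder started at the vertex $b$; it is a function of the input alone. Since $V_0$ is independent of $Z_{>0}$, the law of $T$ is the $\pi$-mixture of the laws of the $T_b$. Thus $\Prob[T_b>m]\le Cm^{-1/2}$ for every $b$, and we may choose $b$ with $\E[T_b\wedge n]\ge\E[T\wedge n]$.

If $Z_1\cdots Z_{k-1}$ is the steering word for $b$, then $V_{k-1}=b$. In that case start a decoder at time $k-1$, and let $\tau$ be the minimum of $n$ and the time at which it stops. Otherwise put $\tau=k-1$. This is a stopping time of $Z$, and $Z_{(0,t]}$ determines $Y_t$ for $k<t<\tau$. The steering word has probability at least $c$ and is independent of the later letters. So $\Prob[\tau>m]\le Cm^{-1/2}$ and $\E\tau\ge c\,\E[T\wedge n]$. By Proposition \ref{prop:life}, $(Z,Y)$ has long runs.\hfill$\square$

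\section{The general case}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h$ be the common entropy. If $h=0$, both shifts are constant and there is nothing to prove, so assume $h>0$. If $\theta_1,\theta_2$ are codes of radius at most $N$, then
\[
\Prob[R_{\theta_2\circ\phi\circ\theta_1}>n+2N]\le(2N+1)\,\Prob[R_\phi>n].
\]
Block isomorphisms therefore preserve \eqref{eq:main}. By Lemma \ref{lem:bundle}, we may assume that $X$ and $Y$ are chains with finitely many edges, each with a bundle. Then $W=X^*$ is such a chain too.

We construct one law $q$ that suits both heavy chains $\tilde W$ and $\tilde Y$. For each of the two, take the classes of letters required in Lemma \ref{lem:interval} for all $r\ge r_1$, keeping the two families disjoint. The sum of $q\log^2q$ over these letters is finite, because $\sum_r2^{-r}(r+\ell_{r+1})^2<\infty$. Their total mass and their contribution to the entropy tend to $0$ as $r_1\to\infty$. For large $r_1$, putting the remaining mass on one letter gives entropy less than $h$, while spreading it evenly over sufficiently many letters gives entropy greater than $h$. By continuity, some finite splitting gives entropy exactly $h$.

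Let $Z$ be i.i.d.\ with this law. Each family supplies infinitely many letters outside the other, so Lemmas \ref{lem:interval} and \ref{lem:bits} give
\[
Z\leadsto\tilde W\leadsto W,\qquad Z\leadsto\tilde Y\leadsto Y.
\]
Reverse time in the first sequence. Since $W^*=X$ and $Z^*$ has the law of $Z$, we obtain
\[
X\leadsto\tilde W^*\leadsto Z\leadsto\tilde Y\leadsto Y.
\]
Lemma \ref{lem:comp} now gives an isomorphism that satisfies \eqref{eq:main}. The moments are finite because $\sum_n n^{\theta-3/2}\log^{O(1)}n<\infty$ for $\theta<\frac12$.
\end{proof}

\end{document}
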